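\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}
\let\phi\varphi
\let\epsilon\varepsilon
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
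\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{Homogenisation of Laminated Metamaterials\\ without Regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Dirichlet problems for $-\dive\alpha(nx_1)\grad$ as $n\to\infty$, where $\alpha$ is bounded, periodic and may change sign. For arbitrary such $\alpha$ and any cylinder orthogonal to the layers, we give a necessary and sufficient condition for $G$-convergence, prove the optimal rate, and determine the limit of the inner spectra. The condition holds for certain sign-changing laminates of three materials, but never for two. On a $C^1$-domain, every change of sign rules out $G$-convergence. At non-real points, the $L_2$-resolvents on a cylinder converge at least weakly whenever $\alpha^{-1}$ is bounded. If $\alpha^{-1}$ has mean zero, the limit is a problem on the cross-section. For piecewise constant $\alpha$ on a box, we also characterise convergence of the solutions for all $L_2$-data. Here the answer involves a Diophantine condition. In passing, we prove a conjecture of Waurick on the inner spectrum and characterise holomorphic $G$-convergence on arbitrary bounded open sets.
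\end{abstract}

\tableofcontents

\section{Introduction}

This article asks for which sign-changing laminates the classical homogenisation theorem remains true. Let $d\geq2$, let $\Omega\subseteq\R^d$ be open and bounded, and let $\alpha\in L_\infty(\R;\R)$ be $1$-periodic. We consider
\begin{equation}\label{eq:P}
 -\dive\alpha(nx_1)\grad u_n=f,\qquad u_n\in H_0^1(\Omega).
\end{equation}
Write $\mm(\beta)\coloneqq\int_0^1\beta$. If $\alpha\geq c>0$, the coefficients $G$-converge to
\begin{equation}\label{eq:MT}
 \alpha_\infty\coloneqq\diag(1/m_-,m_+,\ldots,m_+),\qquad m_+\coloneqq\mm(\alpha),\quad m_-\coloneqq\mm(\alpha^{-1}),
\end{equation}
see \cite{MT} or \cite[Theorem 5.12]{CD}. This means that, for all $f\in H^{-1}(\Omega)$, the solutions $u_n$ converge weakly in $H_0^1(\Omega)$ to the solution of $-\dive\alpha_\infty\grad u=f$. For metamaterials $\alpha$ changes sign. Coercivity is then lost, and with it any a priori bound for $u_n$.

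For two-phase media, such bounds have been obtained for sufficiently large or small contrast by means of $\mathbb T$-coercivity, see \cite{BR,BCRR}, and by spectral methods in \cite{BDT}. In the latter work Bonnetier, Dapogny and Triki, following \cite{AC}, split the limit spectrum of the Poincar\'e variational operator into a Bloch part and a boundary layer part. In an appendix they compute it for two-phase laminates. In one dimension, indefinite coefficients with $m_-\neq0$ are treated at non-real spectral parameter in \cite[Proposition 6.6]{DGJ}.

The closest work is that of Waurick \cite{W}. Let $\iota_0$ be the embedding of $g_0(\Omega)\coloneqq\grad[H_0^1(\Omega)]$ into $L_2(\Omega)^d$ and put
\[
 \alpha_n(x)\coloneqq\alpha(nx_1),\qquad a_n\coloneqq\iota_0^*\alpha_n\iota_0 .
\]
Problem \eqref{eq:P} is well-posed for data in $H^{-1}(\Omega)$ exactly if $a_n$ is invertible, and $\sigma(a_n)$ is called the \textbf{inner spectrum}. The main homogenisation result \cite[Theorem 2.10]{W} concerns the unit cube and coefficients that are constant on slabs of equal width. It is phrased in terms of \emph{holomorphic $G$-convergence}: one replaces $\alpha$ by $\alpha-\lambda$, lets $n\to\infty$ for those $\lambda$ that restore coercivity, and continues the limit analytically to $\lambda=0$. This leaves open whether the solutions of \eqref{eq:P} themselves converge.

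We answer this question with necessary and sufficient conditions. They depend on much more than $m_+$ and $m_-$. For instance, let $\Omega=(0,1)\times(0,\ell)$ and let $\alpha$ take the values $(1,-2,3)$ on the three thirds of a period. Then $\alpha_n$ $G$-converges to $\diag(18/5,2/3)$, with an $L_2$-error of order $1/n$. Now translate the pattern to $(-2,3,1)$. The holomorphic $G$-limit is unchanged, but $G$-convergence fails, and the solutions converge in $L_2$ for all $f\in L_2(\Omega)$ if and only if
\[
 \frac{3\ell}{\pi}\log\frac{3+\sqrt5}{2}\quad\text{is badly approximable.}
\]
For two materials of opposite sign, convergence for all $L_2$-data fails on every box, for every contrast and every volume fraction.

Separation of variables and transfer matrices are used as in \cite{W}. The new task is to obtain estimates that are uniform in both the number of periods and the transversal frequency. The negative results in $L_2$ also need rational points very close to a hypersurface. The fact we use is a special case of work of Smith \cite{Smith}, and we include a short derivation from Margulis' theorem on the Oppenheim conjecture.

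The article is organised as follows. Section \ref{sec:main} states the results. Section \ref{sec:SL} contains the Sturm--Liouville estimates and Section \ref{sec:step} the inner spectrum for piecewise constant coefficients. Homogenisation on cylinders is the subject of Sections \ref{sec:G} and \ref{sec:L2}. Smooth domains and holomorphic $G$-convergence are treated in Sections \ref{sec:C1} and \ref{sec:hol}. Three longer proofs are postponed to Section \ref{sec:proofs}, and Section \ref{sec:con} records what remains open.

Throughout, `invertible' means `continuously invertible' and $\N=\{1,2,\ldots\}$. Norms of functions without an index are $L_2$-norms. The constants $c,C>0$ never depend on $n$.

\section{The main theorems}\label{sec:main}

A \textbf{profile} is a $1$-periodic $\alpha\in L_\infty(\R;\R)$. It is a \textbf{step profile} if $\alpha=c_j$ on $(y_j,y_{j+1})$ for some $0=y_0<\cdots<y_{r+1}=1$ and $c_0,\ldots,c_r\in\R$. In this case we put $c_{-1}\coloneqq c_r$. A \textbf{cylinder} is a set $\Omega=(0,1)\times\hat\Omega$ with $\hat\Omega\subseteq\R^{d-1}$ non-empty, open and bounded. It is a \textbf{box} if $\hat\Omega=\prod_{i=2}^d(0,\ell_i)$. We write $\hat\Delta=\partial_2^2+\cdots+\partial_d^2$. Let $(e_k)_k$ be an orthonormal basis of Dirichlet eigenfunctions of $-\hat\Delta$ on $\hat\Omega$, with eigenvalues $\mu_k^2$, where $0<\mu_1\leq\mu_2\leq\cdots$. On a cylinder, $A_n$ denotes the closure in $L_2(\Omega)$ of $-\dive\alpha_n\grad$, defined on those $u\in H_0^1(\Omega)$ that it maps into $L_2(\Omega)$. If $m_-\neq0$, we let $A_\infty\coloneqq-m_-^{-1}\partial_1^2-m_+\hat\Delta$ be the self-adjoint operator with eigenfunctions $\sin(\pi jx_1)e_k$.

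If $\alpha^{-1}\in L_\infty$, let $M(t,z)$ be the matrix that maps $(u,p)(0)$ to $(u,p)(1)$ for solutions of
\begin{equation}\label{eq:ode}
 u'=\alpha^{-1}p,\qquad p'=(t^2\alpha-z)u.
\end{equation}
It is entire in $(t^2,z)$ and has determinant $1$. We put
\[
 D(t,z)\coloneqq\tr M(t,z),\qquad s(t,z)\coloneqq M(t,z)_{12},\qquad \chi(y)\coloneqq\int_0^y\alpha^{-1},
\]
and abbreviate $D(t)\coloneqq D(t,0)$ and $s(t)=s_\alpha(t)\coloneqq s(t,0)$.

For an open interval $I$, $t>0$ and $u,v\in H_0^1(I)$, let $\|u\|_t^2\coloneqq\|u'\|^2+t^2\|u\|^2$ and
\[
 q_t(u,v)\coloneqq\int_I\alpha\,(\overline{u'}v'+t^2\overline uv),\qquad
 \gamma_I(t)\coloneqq\inf_{u\neq0}\sup_{v\neq0}\frac{|q_t(u,v)|}{\|u\|_t\|v\|_t},\qquad\gamma_n\coloneqq\gamma_{(0,n)}.
\]
We call $\alpha$ \textbf{non-critical} if $\liminf_{t\to\infty}\gamma_2(t)>0$, and \textbf{critical} otherwise. Non-criticality implies $\alpha^{-1}\in L_\infty$. It holds as soon as, on some cylinder, $a_n$ is invertible for a single $n\geq2$ (Corollary \ref{cor:crit}). For step profiles it means that $c_j\neq0$ and $c_{j-1}+c_j\neq0$ for $0\leq j\leq r$ (Remark \ref{rem:crit}). We call $\alpha$ \textbf{stable} if it is non-critical and
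\begin{equation}\label{eq:stable}
 m_+m_->0,\qquad D(t)>2\ \text{ and }\ s(t)\neq0\quad\text{for all }t>0.
\end{equation}

The first theorem characterises $G$-convergence, with no assumption on the profile.

\begin{theorem}[see Section \ref{sec:G}]\label{thm:G}
Let $\Omega$ be a cylinder and $\alpha$ a profile. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $a_n$ is invertible for all large $n$, and for all $f\in H^{-1}(\Omega)$ the solutions of \eqref{eq:P} converge weakly in $H_0^1(\Omega)$;
\item[(ii)] some subsequence of $(a_n)_n$ has uniformly bounded inverses;
\item[(iii)] $\alpha$ is stable.
\end{enumerate}
In this case every $a_n$ is invertible, $\alpha_n$ $G$-converges to $\alpha_\infty$, and $\|A_n^{-1}-A_\infty^{-1}\|\leq C/n$. The order $1/n$ is optimal unless $\alpha$ is constant.

Moreover, for every profile, $\sigma(a_n)$ converges in the Hausdorff distance to
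\[
 \Sigma\coloneqq\{\lambda\in\R;\ \alpha-\lambda\text{ is not stable}\}.
\]
\end{theorem}

The shape of $\Omega$ is essential here.

\begin{theorem}[see Section \ref{sec:C1}]\label{thm:C1}
Let $\Omega$ be a bounded $C^1$-domain and $\alpha$ a profile. Then $\sigma(a_n)\to[\essinf\alpha,\esssup\alpha]$ in the Hausdorff distance. In particular, $(\alpha_n)_n$ has a $G$-convergent subsequence if and only if $\essinf\alpha>0$ or $\esssup\alpha<0$.
\end{theorem}

We turn to data in $L_2(\Omega)$. Off the real axis no stability is needed, and the limit may be hyperbolic or degenerate.

\begin{theorem}[see Section \ref{sec:L2}]\label{thm:res}
Let $\Omega$ be a cylinder and $\alpha$ a profile with $\alpha^{-1}\in L_\infty$. Then $A_n$ is self-adjoint, and the following holds for all $z\in\C\setminus\R$ and $f\in L_2(\Omega)$.
\begin{enumerate}
\item[(a)] If $m_-\neq0$, then $(A_n-z)^{-1}f\to(A_\infty-z)^{-1}f$ in $L_2(\Omega)$.
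\item[(b)] If $m_-=0$, then $(A_n-z)^{-1}f-\chi(nx_1)w\to0$ in $L_2(\Omega)$, where, with the Dirichlet realisation of $\hat\Delta$,
\[
 w\coloneqq\mm(\chi)\bigl(-\mm(\alpha\chi^2)\hat\Delta-z\,\mm(\chi^2)\bigr)^{-1}\int_0^1f(x_1,\cdot)\dd x_1\in L_2(\hat\Omega).
\]
In particular, $(A_n-z)^{-1}f\rightharpoonup\mm(\chi)w$.
\end{enumerate}
\end{theorem}

The limit in (b) is invisible to holomorphic $G$-convergence, which gives the solution $0$ when $m_-=0$. The next theorem treats $z=0$ in a setting that contains the one of \cite[Theorem 2.10]{W}. Recall that $\xi\in\R$ is \textbf{badly approximable} if $\inf_{n\in\N}n\dist(n\xi,\Z)>0$.

\begin{theorem}[see Section \ref{sec:L2}]\label{thm:L2}
Let $\Omega$ be a box and $\alpha$ a step profile with non-zero values. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $A_n$ is invertible for all large $n$, and $(A_n^{-1}f)_n$ converges weakly in $L_2(\Omega)$ for all $f\in L_2(\Omega)$;
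\item[(ii)] $\liminf_{n\to\infty}\dist(0,\sigma(A_n))>0$;
\item[(iii)] $\alpha$ is non-critical, $D(t)\geq2$ for all $t>0$, and
\begin{equation}\label{eq:dio}
 \liminf_{n\to\infty}\ \inf_{k\in\N}\ n^2|s(\mu_k/n)|>0.
\end{equation}
\end{enumerate}
In this case Theorem \ref{thm:res} also holds for $z=0$.

If $\Omega=(0,1)\times(0,\ell)$, then for non-critical $\alpha$ condition \eqref{eq:dio} holds if and only if $(m_-,\mm(\alpha\chi^2))\neq(0,0)$ and every zero $t_0>0$ of $s$ is simple with $\ell t_0/\pi$ badly approximable.
\end{theorem}

\begin{corollary}[see Proposition \ref{prop:two}]\label{cor:two}
If a step profile takes exactly two values, one positive and one negative, then it satisfies neither the conditions of Theorem \ref{thm:G} nor those of Theorem \ref{thm:L2}.
\end{corollary}

In \cite[Theorem 2.3]{W} the inner spectrum is shown to be countable up to an undetermined continuous part. We determine it completely. The last assertion below is the conjecture in \cite[Remark 6.2]{W}.

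\begin{theorem}[see Section \ref{sec:step}]\label{thm:isp}
Let $\Omega$ be a cylinder and $\alpha$ a step profile. Then $a_1$ has an orthonormal basis of eigenvectors. Its eigenvalues are $c_0,\ldots,c_r$ and those other $\lambda\in\R$ with $s_{\alpha-\lambda}(\mu_k)=0$ for some $k$, and
\[
 \sigma_{\mathrm{ess}}(a_1)=\{c_0,\ldots,c_r\}\cup\{\tfrac12(c_{j-1}+c_j);\ 1\leq j\leq r\}.
\]
In particular, $\sigma(a_1)$ is countable. A number $\lambda\in\C$ belongs to $\sigma(a_1)$ if and only if the operator $A_1$ formed with $\alpha-\lambda$ is not invertible.
\end{theorem}

Finally, holomorphic $G$-convergence, whose definition is recalled in Section \ref{sec:hol}, can be decided for any geometry. The result extends \cite[Theorem 2.10]{W} and corrects two of its assertions, see Remark \ref{rem:corr}.

\begin{theorem}[see Section \ref{sec:hol}]\label{thm:hol}
Let $\Omega$ be open and bounded and $\alpha$ a profile with $\alpha^{-1}\in L_\infty$. Then $(a_n)_n$ holomorphically $G$-converges if and only if
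\begin{equation}\label{eq:wave}
 \partial_1^2u+m_+m_-\hat\Delta u=0,\qquad u\in H_0^1(\Omega),
\end{equation}
has only the trivial solution. This is always so if $m_+m_-\geq0$. In the case of convergence one may take $\omega=\C\setminus\R$ in the definition. The closure of the limit is then $\iota_0^*\alpha_\infty\iota_0$ if $m_-\neq0$, and $\{0\}\times g_0(\Omega)$ if $m_-=0$.
\end{theorem}

\section{Indefinite Sturm--Liouville problems on many periods}\label{sec:SL}

Let $\Omega$ be a cylinder. Expansion in $(e_k)_k$ identifies $H_0^1(\Omega)$, normed by $\|\grad u\|$, with the orthogonal sum of the spaces $(H_0^1(0,1),\|\cdot\|_{\mu_k})$. This decomposition reduces $a_n$. Note that $\gamma_I(t)$ is the distance from $0$ to the spectrum of the bounded self-adjoint operator representing $q_t$. The substitution $y=nx_1$ therefore yields
\begin{equation}\label{eq:delta}
 \delta_n\coloneqq\dist(0,\sigma(a_n))=\inf_{k}\gamma_n(\mu_k/n).
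\end{equation}
Comparing the forms and norms for two parameters gives, uniformly in $I$,
\begin{equation}\label{eq:cont}
 |\gamma_I(t')-\gamma_I(t)|\leq C|t'/t-1|\qquad(1/2\leq t'/t\leq2).
\end{equation}
Weyl's law $\mu_k\sim ck^{1/(d-1)}$ holds for every bounded open $\hat\Omega$, see \cite{Roz}. Hence
\begin{equation}\label{eq:weyl}
 \mu_{k+1}/\mu_k\to1\qquad(k\to\infty).
\end{equation}

The next two lemmas control high and low frequencies, respectively. They are proved in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:high}
For every profile, all integers $n\geq1$, $l\geq2$, and all $t>0$, we have
\[
 \gamma_n(t)\geq\gamma_l(t)-\pi\|\alpha\|_\infty/t.
\]
\end{lemma}

\begin{lemma}\label{lem:low}
Assume $\alpha^{-1}\in L_\infty$ and \eqref{eq:stable}, and let $T>0$. Then there is $c>0$ such that $\gamma_n(t)\geq c$ whenever $\mu_1/n\leq t\leq T$.
\end{lemma}

\begin{corollary}\label{cor:crit}
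If $\alpha^{-1}\notin L_\infty$, then $\alpha$ is critical. If $\alpha$ is critical, then $\delta_n=0$ for all $n\geq2$.
\end{corollary}

\begin{proof}
Let $\alpha^{-1}\notin L_\infty$ and $\epsilon>0$. There is a set of positive measure on which $|\alpha|<\epsilon$ and which lies in a subinterval of $(0,2)$ of length $\epsilon$. Choose $0\neq u\in H_0^1(0,2)$ with $u'=0$ off this set. Then $\|u\|\leq\epsilon\|u'\|$, so $\gamma_2(t)\leq\epsilon(1+t\|\alpha\|_\infty)$. Thus $\gamma_2=0$.

If $\alpha$ is critical and $n\geq2$, Lemma \ref{lem:high} gives $\gamma_n(t)\leq\gamma_2(t)+C/t$. Hence $\gamma_n(t_i)\to0$ for some $t_i\to\infty$. By \eqref{eq:weyl} there are $k_i$ with $\mu_{k_i}/t_i\to1$, and \eqref{eq:delta}, \eqref{eq:cont} give $\delta_n=0$.
\end{proof}

For the rest of this section assume $\alpha^{-1}\in L_\infty$. Let $H_n(t)u\coloneqq-(\alpha u')'+t^2\alpha u$ in $L_2(0,n)$, with domain $\{u\in H_0^1;\ \alpha u'\in H^1\}$. Let $\phi,\psi$ solve \eqref{eq:ode} with
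\begin{equation}\label{eq:phipsi}
 (\phi,\alpha\phi')(0)=(0,1),\qquad(\psi,\alpha\psi')(n)=(0,-1).
\end{equation}
Their Wronskian $W\coloneqq\alpha(\phi'\psi-\phi\psi')$ is constant. By the Cayley--Hamilton theorem and the recursion for the Chebyshev polynomials,
\begin{equation}\label{eq:W}
 W=\phi(n)=(M(t,z)^n)_{12}=s(t,z)\prod_{j=1}^{n-1}\bigl(D(t,z)-2\cos(\pi j/n)\bigr).
\end{equation}
If $W=0$, then $z$ is an eigenvalue of $H_n(t)$. Otherwise $H_n(t)-z$ has an inverse with kernel
\begin{equation}\label{eq:green}
 W^{-1}\phi(\min\{x,y\})\psi(\max\{x,y\}).
\end{equation}
Being symmetric, $H_n(t)$ is therefore self-adjoint with compact resolvent. Its spectrum consists of the zeros $z$ of \eqref{eq:W}.

The Dirichlet operator $L_{n,k}u\coloneqq-(\alpha_nu')'+\mu_k^2\alpha_nu$ in $L_2(0,1)$ is unitarily equivalent to $n^2H_n(\mu_k/n)$. The closed symmetric operator $A_n$ extends the algebraic direct sum of the $L_{n,k}$, which is essentially self-adjoint. So $A_n$ is self-adjoint and
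\begin{equation}\label{eq:sum}
 A_n\cong\bigoplus_kL_{n,k}\cong\bigoplus_kn^2H_n(\mu_k/n).
\end{equation}
For $m_-\neq0$ this decomposition is in \cite[Theorem 6.5]{W}. Finally, Picard iteration in \eqref{eq:ode} gives, as $t\to0$,
\begin{equation}\label{eq:taylor}
 D(t)=2+m_+m_-t^2+O(t^4),\qquad s(t)=m_-+t^2\,\mm\bigl(\alpha\chi(m_--\chi)\bigr)+O(t^4).
\end{equation}

\section{The inner spectrum for piecewise constant coefficients}\label{sec:step}

Let $\alpha$ be a step profile and $h_j\coloneqq y_{j+1}-y_j$. We split off the functions that live in a single layer, as is customary for the Poincar\'e variational operator \cite{BDT}. Let $\mathcal H_t$ be the space of $u\in H^1(0,1)$ with $u''=t^2u$ in each layer. It is orthogonal to every $H_0^1(y_j,y_{j+1})$, both for $q_t$ and for the scalar product of $\|\cdot\|_t$. An element $u\in\mathcal H_t$ is determined by the values $u_j\coloneqq u(y_j)$, and
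\begin{equation}\label{eq:nodal}
 q_t(u,u)=\sum_{j=0}^rc_jt\Bigl(\coth(th_j)\bigl(|u_j|^2+|u_{j+1}|^2\bigr)-\frac{2\Re\overline{u_j}u_{j+1}}{\sinh(th_j)}\Bigr).
\end{equation}
The same formula with all $c_j$ replaced by $1$ gives $\|u\|_t^2$.

\begin{proof}[Proof of Theorem \ref{thm:isp}]
The operator representing $q_t$ on $H_0^1(0,1)$ equals $c_j$ on $H_0^1(y_j,y_{j+1})$. The orthogonal complement of these subspaces is the $r$-dimensional space $\mathcal H_t\cap H_0^1(0,1)$. There, by \eqref{eq:nodal}, as $t\to\infty$,
\[
 t^{-1}q_t(u,u)\to\sum_{j=1}^r(c_{j-1}+c_j)|u_j|^2,\qquad t^{-1}\|u\|_t^2\to2\sum_{j=1}^r|u_j|^2.
\]
So the remaining $r$ eigenvalues tend to the numbers $(c_{j-1}+c_j)/2$. Taking the direct sum over $t=\mu_k$ gives the basis of eigenvectors and the essential spectrum. A real $\lambda\notin\{c_0,\ldots,c_r\}$ is an eigenvalue of the $k$-th summand exactly if \eqref{eq:ode}, with $\alpha-\lambda$, $t=\mu_k$ and $z=0$, has a non-trivial solution with $u(0)=u(1)=0$. This means $s_{\alpha-\lambda}(\mu_k)=0$.

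If $\lambda\notin\sigma(a_1)$, the problem for $\alpha-\lambda$ is well-posed for data in $H^{-1}(\Omega)$, so its $L_2$-realisation is invertible. Conversely, let $\lambda\in\sigma(a_1)\subseteq\R$. Replacing $\alpha$ by $\alpha-\lambda$, we may assume $\lambda=0$. If $0$ is an eigenvalue of $a_1$, then it is one of $A_1$. Otherwise $c_{j-1}=-c_j$ for some $1\leq j\leq r$; this is the type of interface studied in \cite{BK}. Take $\eta\in C_c^\infty(y_{j-1},y_{j+1})$ equal to $1$ near $y_j$, and put
\[
 U_k\coloneqq\eta(x_1)\e^{-\mu_k|x_1-y_j|}e_k.
\]
The flux $\alpha\partial_1U_k$ has no jump at $y_j$, so $U_k$ lies in the domain of $A_1$. The function $A_1U_k$ is supported where $\eta$ is not locally constant, and $\|A_1U_k\|\leq C\mu_k\e^{-c\mu_k}$. Since $\|U_k\|\geq c\mu_k^{-1/2}$, the operator $A_1$ is not invertible.
\end{proof}

\begin{remark}\label{rem:crit}
On $(0,2)$ the same computation gives
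\[
 \lim_{t\to\infty}\gamma_2(t)=\min_{0\leq j\leq r}\min\bigl\{|c_j|,\tfrac12|c_{j-1}+c_j|\bigr\}.
\]
This proves the description of non-critical step profiles in Section \ref{sec:main}.
\end{remark}

The next statement, together with Theorems \ref{thm:G} and \ref{thm:L2}, implies Corollary \ref{cor:two}.

\begin{proposition}\label{prop:two}
Let $\alpha$ be a non-critical step profile with $D(t)\neq-2$ for all $t>0$. Then the lists $(c_j)_{0\leq j\leq r}$ and $(c_{j-1}+c_j)_{0\leq j\leq r}$ have the same number of negative entries. This is impossible if $\alpha$ takes exactly two values, of opposite sign.
\end{proposition}

\begin{proof}
Consider \eqref{eq:nodal} with $u_{r+1}=-u_0$ as a Hermitian form on $\C^{r+1}$. A vector in its kernel is $q_t$-orthogonal to all $v\in H^1(0,1)$ with $v(1)=-v(0)$, so it gives an antiperiodic solution of \eqref{eq:ode} with $z=0$. Since $D(t)\neq-2$, the kernel is trivial. The signature is therefore independent of $t>0$.

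As $t\to0$, the form tends to $\sum_jc_j|u_{j+1}-u_j|^2/h_j$, and the differences $u_{j+1}-u_j$ are coordinates on $\C^{r+1}$. As $t\to\infty$, the form divided by $t$ tends to $\sum_{j=0}^r(c_{j-1}+c_j)|u_j|^2$. Both limits are non-degenerate, which proves the first claim.

Now let $\alpha$ take two values of opposite sign, with $\nu$ negative layers and $2l>0$ cyclic changes of sign. The number of negative sums is then $\nu-l$ or $\nu+l$.
\end{proof}

Suppose all $c_j\neq0$. In the variables $(tu,p)$, the transfer matrix of \eqref{eq:ode} with $z=0$ across the $j$-th layer is
\begin{equation}\label{eq:layer}
 \begin{pmatrix}\cosh(th_j)&c_j^{-1}\sinh(th_j)\\c_j\sinh(th_j)&\cosh(th_j)\end{pmatrix}.
\end{equation}
The ordered product of these matrices has trace $D(t)$ and upper right entry $ts(t)$. For equal widths this entry is, up to a non-zero factor, the polynomial $p_\alpha$ of \cite{W} evaluated at $\tanh(th_0)$. We see that $D$ is a finite real linear combination of exponentials $\e^{\beta t}$ with $\beta\in\R$, and that
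\begin{equation}\label{eq:sinf}
 \lim_{t\to\infty}t\e^{-t}s(t)=\frac1{2c_0}\prod_{j=1}^r\frac{c_{j-1}+c_j}{2c_j}.
\end{equation}

\begin{example}
Take three layers of width $1/3$ and put $\tau\coloneqq\tanh(t/3)$. The profiles $(1,-2,3)$ and $(-2,3,1)$ are non-critical. For both, $m_+=2/3$, $m_-=5/18$ and
\[
 D(t)=\tfrac23\cosh^3(t/3)+\tfrac43\cosh(t/3)>2\qquad(t>0).
\]
For the first, $ts(t)=\cosh^3(t/3)\,\tau\,(\frac56-\frac23\tau^2)>0$, so it is stable. For the second, $ts(t)=\cosh^3(t/3)\,\tau\,(\frac56-\frac32\tau^2)$. Its only positive zero is $t_0=3\log\frac{3+\sqrt5}2$, and this zero is simple. Theorems \ref{thm:G} and \ref{thm:L2} now give the claims made in the introduction.
\end{example}

\section{The problem on a cylinder -- $G$-convergence}\label{sec:G}

We first show that $(\delta_n)_n$ either stays away from $0$ or tends to $0$.

\begin{proposition}\label{prop:dich}
If $\alpha$ is stable, then $\inf_n\delta_n>0$. Otherwise $\delta_n\to0$.
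\end{proposition}

\begin{proof}
Let $\alpha$ be stable. By Lemma \ref{lem:high} with $l=2$, there are $c,T>0$ such that $\gamma_n(t)\geq c$ for all $n$ and all $t\geq T$. Lemma \ref{lem:low} and \eqref{eq:delta} give the first assertion.

Let $\alpha$ not be stable. By Corollary \ref{cor:crit} we may assume that $\alpha$ is non-critical. Then one of the four cases below occurs. Indeed, otherwise $D>2$ on $(0,\infty)$ by continuity, and \eqref{eq:taylor} gives $m_+m_->0$, so that $\alpha$ would be stable.

\emph{Case $m_-=0$.} The function $\chi$ vanishes at the integers. Hence $\chi\in H_0^1(0,n)$ and $\|\chi\|\leq\|\chi'\|$. As $\alpha\chi'=1$, we have $q_t(\chi,v)=t^2\int\alpha\chi v$. Thus $\gamma_n(t)\leq t\|\alpha\|_\infty$ and $\delta_n\leq C/n$.

\emph{Case $m_+=0$.} The primitive $\xi(y)\coloneqq\int_0^y\alpha$ is bounded. For $\eta(y)\coloneqq\sin(\pi y/n)$ we have $\|\eta'\|=\pi\|\eta\|/n$ and
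\[
 q_t(\eta,v)=\int_0^n\alpha\eta'v'-t^2\int_0^n\xi\,(\eta v)'.
\]
Therefore $\gamma_n(t)\leq C(1/(nt)+t)$. It follows that $\limsup_n\delta_n\leq C/\mu_k$ for every $k$.

In the other two cases we find a fixed $t>0$ with $\gamma_n(t)\to0$. This suffices by \eqref{eq:delta} and \eqref{eq:cont}, since \eqref{eq:weyl} provides $k_n$ with $\mu_{k_n}/n\to t$.

\emph{Case $s(t)=0$ for some $t>0$.} By \eqref{eq:W}, $H_n(t)$ has a non-trivial kernel, so $\gamma_n(t)=0$.

\emph{Case $|D(t)|\leq2$ for some $t>0$.} Then $M(t,0)$ has an eigenvalue of modulus $1$. So \eqref{eq:ode} with $z=0$ has a solution $u\neq0$ for which $|u|$ and $|u'|$ are periodic. For real Lipschitz functions $\eta$ we have
\begin{equation}\label{eq:comm}
 q_t(\eta u,v)-q_t(u,\eta v)=\int\alpha\eta'\,(\overline uv'-\overline{u'}v).
\end{equation}
Take $\eta(y)=\sin(\pi y/n)$ and $v\in H_0^1(0,n)$. Then $q_t(u,\eta v)=0$, and so $|q_t(\eta u,v)|\leq Cn^{-1/2}\|v\|_t$. Since $\|\eta u\|_t\geq cn^{1/2}$, we obtain $\gamma_n(t)\leq C/n$.
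\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
The uniform boundedness principle gives (i)$\Rightarrow$(ii), and Proposition \ref{prop:dich} gives (ii)$\Rightarrow$(iii).

Assume (iii), so that $\inf_n\delta_n>0$. We use the classical first order corrector. The functions
\[
 \Phi(y)\coloneqq\chi(y)/m_--y,\qquad\Psi(y)\coloneqq\int_0^y(\alpha-m_+)
\]
are periodic and vanish at the integers. Write $\Phi_n=\Phi(nx_1)$ and $\Psi_n=\Psi(nx_1)$. Fix $\mu=\mu_k$ and a real $g\in L_2(0,1)$, and let $w\in H_0^1(0,1)$ solve $-m_-^{-1}w''+m_+\mu^2w=g$. Since $m_+m_->0$, the sine series shows
\[
 \|w''\|+\mu\|w'\|+\mu^2\|w\|\leq C\|g\|,
\]
with $C$ independent of $k$. The function $w_n\coloneqq w+n^{-1}\Phi_nw'$ lies in $H_0^1(0,1)$, and $\alpha_nw_n'=m_-^{-1}w'+n^{-1}\alpha_n\Phi_nw''$. Hence, for $v\in H_0^1(0,1)$,
\[
 \int_0^1\alpha_n(w_n'v'+\mu^2w_nv)-\int_0^1gv
 =\frac1n\int_0^1\Bigl(\alpha_n\Phi_n(w''v'+\mu^2w'v)-\mu^2\Psi_n(wv)'\Bigr).
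\]
The right-hand side is bounded by $Cn^{-1}\|g\|\|v\|_\mu$. Thus $\|L_{n,k}^{-1}g-w_n\|_\mu\leq C\|g\|/n$. Summing over $k$, we obtain for $f\in L_2(\Omega)$, $u_n=A_n^{-1}f$ and $u=A_\infty^{-1}f$ that
\begin{equation}\label{eq:corr}
 n(u_n-u)=\Phi_n\partial_1u+r_n,\qquad\|r_n\|_{H_0^1(\Omega)}\leq C\|f\|.
\end{equation}
This proves the rate. The solution operators $H^{-1}(\Omega)\to H_0^1(\Omega)$ are uniformly bounded and $L_2(\Omega)$ is dense in $H^{-1}(\Omega)$. So $G$-convergence to $\alpha_\infty$ follows, and with it (i).

Let $f\neq0$, so that $\partial_1u\neq0$. The sequence $(r_n)_n$ is relatively compact in $L_2(\Omega)$. If $n(u_n-u)\to0$ along a subsequence, then by \eqref{eq:corr} a subsequence of $(\Phi_n\partial_1u)_n$ converges strongly. This forces $\mm(\Phi^2)=\mm(\Phi)^2$, so $\Phi$ and hence $\alpha$ are constant.

Finally, apply Proposition \ref{prop:dich} to $\alpha-\lambda$ for $\lambda\in\R$. It shows that $\sigma(a_n)\subseteq\Sigma$ for all $n$, and that $\dist(\lambda,\sigma(a_n))\to0$ for $\lambda\in\Sigma$. In particular $\Sigma$ is bounded. The distance functions are $1$-Lipschitz, so the convergence is uniform on $\Sigma$.
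\end{proof}

\section{The problem on a cylinder -- square integrable data}\label{sec:L2}

\begin{proof}[Proof of Theorem \ref{thm:res}]
We have $\|(A_n-z)^{-1}\|\leq1/|\operatorname{Im}z|$, and the asserted limits depend continuously on $f$. By \eqref{eq:sum} it therefore suffices to treat $L_{n,k}$ for one fixed $k$. Put $V_n\coloneqq\mu_k^2\alpha_n-z$.

(a) Consider the system $u'=\alpha_n^{-1}p$, $p'=V_nu$ on $[0,1]$ with fixed data at one endpoint. By Gronwall's lemma the solutions are uniformly bounded and uniformly Lipschitz. The coefficients converge weakly* to $m_-$ and $\mu_k^2m_+-z$. By the Arzel\`a--Ascoli theorem and passage to the limit in the integrated equations, the solutions converge uniformly to the solution of the averaged system. Now $z$ is not a Dirichlet eigenvalue of $-m_-^{-1}\partial_1^2+m_+\mu_k^2$. So the Wronskians have a non-zero limit, and the Green kernels, formed as in \eqref{eq:green}, converge uniformly to that of the limit operator.

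(b) Now $\chi$ is periodic, and $\chi_n\coloneqq\chi(n\,\cdot)$ vanishes at $0$ and $1$. Let $g=(L_{n,k}-z)u$ and $p=\alpha_nu'$, so that $p'=V_nu-g$. Since $\chi_n'=n\alpha_n^{-1}$, integration by parts gives
\[
 u(x)=\frac1n\chi_n(x)p(x)-\frac1n\int_0^x\chi_np'.
\]
Hence $u=\zeta\chi_n+\rho$ with $\zeta=p(0)/n$ and $\|\rho\|\leq C\|p'\|/n\leq C(\|u\|+\|g\|)/n$. Taking $x=1$ shows $\int_0^1\chi_np'=0$, that is, $\int_0^1\chi_nV_nu=\int_0^1\chi_ng$. Moreover,
\[
 \int_0^1\chi_n^2V_n=\mu_k^2\mm(\alpha\chi^2)-z\,\mm(\chi^2)\eqqcolon\nu_k\neq0.
\]
It follows that
\[
 \Bigl\|u-\nu_k^{-1}\chi_n\int_0^1\chi_ng\Bigr\|\leq\frac Cn(\|u\|+\|g\|).
\]
As $\int_0^1\chi_ng\to\mm(\chi)\int_0^1g$, the assertion follows.
\end{proof}

\begin{remark}\label{rem:zero}
The same proof works for $z=0$ if the $A_n^{-1}$ are uniformly bounded for large $n$, provided that $A_\infty$ is invertible in case (a) and $\mm(\alpha\chi^2)\neq0$ in case (b).
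\end{remark}

For Theorem \ref{thm:L2} we must produce eigenvalues of $H_n(\mu_k/n)$ of size $o(n^{-2})$. The tool is the following lemma, proved in Section \ref{sec:proofs}. Much more general results of this kind are due to Smith \cite{Smith}.

\begin{lemma}\label{lem:rat}
Let $U\subseteq\R^{d-1}$ be an open ball and $\theta\colon U\to\R$ real analytic with everywhere invertible Hessian. Suppose that no non-zero polynomial of degree at most $2$ vanishes on the graph of $\theta$. Then for every $\epsilon>0$ there are $(n,k,j)\in\N\times\Z^{d-1}\times\Z$ with $n$ arbitrarily large, $k/n\in U$ and $|\theta(k/n)-j/n|<\epsilon/n^2$.
\end{lemma}

\begin{proposition}\label{prop:band}
Let $\Omega$ be a box and $\alpha$ a step profile with non-zero values. If $D(t)<2$ for some $t>0$, then $\liminf_n\dist(0,\sigma(A_n))=0$.
\end{proposition}

\begin{proof}
As $D(0)=2$, there is an open interval $J\subseteq(0,\infty)$ on which $|D|<2$. There we write $D=2\cos(\pi\vartheta)$ with $\vartheta\colon J\to(0,1)$ analytic.

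We claim that $\vartheta$ is not an algebraic function. Otherwise
\[
 R\coloneqq\frac{(D')^2}{D^2-4}=-\pi^2(\vartheta')^2
\]
would be algebraic and meromorphic on $\C$, hence rational. Now $D$ is an even, non-constant, finite linear combination of real exponentials. Its largest exponent $\beta$ is thus positive, and $R(t)-\beta^2$ decays exponentially as $t\to\infty$. For rational $R$ this forces $R=\beta^2$, which contradicts $R\leq0$ on $J$.

Next, $\partial_zD(t,0)\neq0$ for $t\in J$. Otherwise the local mapping theorem for holomorphic functions would give a non-real $z$ with $D(t,z)\in(-2,2)$. Then $M(t,z)$ would have an eigenvalue of modulus $1$. For the corresponding solution, integration by parts over a period gives $z\|u\|^2=q_t(u,u)\in\R$, a contradiction.

After shrinking $J$, we may thus assume that $\vartheta'\vartheta''\neq0$ on $J$ and that $|\partial_zD|\geq c$ on $J\times[-c,c]$. Put
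\[
 \tau(x)\coloneqq\pi\Bigl(\sum_{i=2}^dx_i^2/\ell_i^2\Bigr)^{1/2},\qquad\theta\coloneqq\vartheta\circ\tau,
\]
on a ball $U\subseteq(0,\infty)^{d-1}$ with $\tau(\overline U)\subseteq J$. Up to a linear change of variables, the Hessian of $\theta$ has the eigenvalues $\vartheta''$ and, if $d\geq3$, $\vartheta'/\tau$. So it is invertible. If a non-zero polynomial vanished on the graph of $\theta$, its restriction to a suitable ray would show that $\vartheta$ is algebraic. Hence Lemma \ref{lem:rat} applies.

Take $(n,k,j)$ as in that lemma with $n$ large, and put $t\coloneqq\tau(k)/n\in J$. Then $\tau(k)^2$ is a Dirichlet eigenvalue of $\hat\Omega$, we have $0<j<n$, and
\[
 |D(t,0)-2\cos(\pi j/n)|\leq2\pi\epsilon/n^2.
\]
So $D(t,z)=2\cos(\pi j/n)$ for some real $z$ with $|z|\leq C\epsilon/n^2$, where $C$ does not depend on $\epsilon$. By \eqref{eq:W} and \eqref{eq:sum}, $n^2z\in\sigma(A_n)$.
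\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
The uniform boundedness principle gives (i)$\Rightarrow$(ii). If $\alpha$ is critical, then $0\in\sigma(A_n)$ for all $n\geq2$, by Corollary \ref{cor:crit} and Theorem \ref{thm:isp} applied to $\alpha(n\,\cdot)$. All three conditions then fail. So let $\alpha$ be non-critical.

By Lemma \ref{lem:high} and \eqref{eq:sinf}, there is $T>0$ such that, for $t\geq T$ and all $n$,
\begin{equation}\label{eq:larget}
 |s(t)|\geq1,\qquad\dist(0,\sigma(H_n(t)))\geq t^2\gamma_n(t)\geq c.
\end{equation}
By \eqref{eq:green}, $H_1(t)^{-1}=K(t)/s(t)$ whenever $s(t)\neq0$, where the integral operator $K(t)$ is non-zero and norm continuous on $[0,T]$. Hence
\begin{equation}\label{eq:smallt}
 c|s(t)|\leq\dist(0,\sigma(H_1(t)))\leq C|s(t)|\qquad(0\leq t\leq T).
\end{equation}

(ii)$\Rightarrow$(iii). Proposition \ref{prop:band} gives $D\geq2$. By \eqref{eq:W} we have $\sigma(H_1(t))\subseteq\sigma(H_n(t))$. So \eqref{eq:dio} follows from \eqref{eq:sum}, \eqref{eq:larget} and \eqref{eq:smallt}.

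(iii)$\Rightarrow$(ii). By \eqref{eq:sum} and \eqref{eq:larget}, it suffices to show $|z|\geq c/n^2$ for large $n$, $t=\mu_k/n\leq T$ and $z\in\sigma(H_n(t))\cap[-1,1]$. If $s(t,z)=0$, then $z\in\sigma(H_1(t))$, and we use \eqref{eq:smallt} and \eqref{eq:dio}. Otherwise \eqref{eq:W} gives
\[
 D(t,z)\leq2\cos(\pi/n)\leq D(t,0)-4/n^2,
\]
and we use that $D$ is Lipschitz on $[0,T]\times[-1,1]$.

(iii)$\Rightarrow$(i). We already know (ii), and we apply Remark \ref{rem:zero}. If $m_-\neq0$, then $D\geq2$ and \eqref{eq:taylor} give $m_+m_-\geq0$, so $A_\infty$ is invertible. If $m_-=0$, then \eqref{eq:dio} and \eqref{eq:taylor} give $\mm(\alpha\chi^2)\neq0$.

Finally, let $d=2$, so that $\mu_k=\pi k/\ell$. By \eqref{eq:larget}, $s$ has finitely many zeros in $[0,\infty)$ and is bounded away from $0$ outside any neighbourhood of them. Near a zero $t_0$ of order $p$, the quantity $n^2|s(\mu_k/n)|$ is comparable to
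\[
 n^{2-p}\,|k-n\ell t_0/\pi|^p.
\]
For $t_0>0$ and $p=1$, this is bounded below exactly if $\ell t_0/\pi$ is badly approximable. For $t_0>0$ and $p\geq2$ it is never bounded below, by Dirichlet's approximation theorem. For $t_0=0$ it is bounded below exactly if $p\leq2$, and \eqref{eq:taylor} completes the proof.
\end{proof}

\section{The problem on a smooth domain}\label{sec:C1}

Near a point where $\partial\Omega$ is tangent to the layers, the boundary cuts the period at every possible position. We show that a sign-changing profile cannot give well-posed half-space problems for all these positions at once.

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Clearly $\sigma(a_n)\subseteq[\essinf\alpha,\esssup\alpha]$, and we may assume that $\alpha$ is not constant. As distance functions are $1$-Lipschitz, it suffices to show $\dist(\lambda,\sigma(a_n))\to0$ for each interior point $\lambda$ of this interval. We may assume $\lambda=0$. Suppose that $\dist(0,\sigma(a_n))\geq\delta>0$ along a subsequence.

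\emph{Step 1: $\gamma_I(t)\geq\delta$ for every half-line $I$ and every $t>0$.} By symmetry, let $I=(y_*,\infty)$. Put $\xi\coloneqq\inf_\Omega x_1$. Every hyperplane $\{x_1=\xi'\}$ with $\xi'>\xi$ close to $\xi$ meets $\Omega$, and hence $\partial\Omega$. So for large $n$ there is $x^{(n)}\in\partial\Omega$ with $\xi<x_1^{(n)}\leq\xi+1/n$ and $nx_1^{(n)}\in y_*+\Z$. The inner normals at these points tend to $(1,0,\ldots,0)$. Put
\[
 \Omega_n\coloneqq n(\Omega-x^{(n)})+(y_*,0,\ldots,0).
\]
Each compact subset of $\{y_1>y_*\}$ eventually lies in $\Omega_n$, and each compact subset of $\{y_1<y_*\}$ is eventually disjoint from it. In the new variables the coefficient is $\alpha(y_1)$.

Let $U\in C_c^\infty(I\times\R^{d-1})$. For large $n$ in the subsequence there is $V=V_n\in H_0^1(\Omega_n)$ with
\begin{equation}\label{eq:V}
 \|\grad V\|\leq1,\qquad\int\alpha\,\overline{\grad U}\cdot\grad V\geq\delta\|\grad U\|.
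\end{equation}
Extended by zero, the $V_n$ vanish on a fixed ball, so they are bounded in $H^1_{\mathrm{loc}}(\R^d)$. A weak accumulation point $V$ satisfies \eqref{eq:V} and vanishes for $y_1<y_*$.

We now select one transversal frequency. Write $y=(y_1,\hat y)$, fix $\zeta_0\in C_c^\infty(\R^{d-1})$ with $\|\zeta_0\|=1$, and put
\[
 \zeta(\hat y)\coloneqq R^{-(d-1)/2}\zeta_0(\hat y/R)\e^{\ii ty_2},\qquad w\coloneqq(\ii t)^{-1}\partial_2\zeta.
\]
Up to errors $O(1/R)$ in $L_2$, we have $w=\zeta$, $\partial_2w=\ii t\zeta$, and $\partial_iw=0$ for $i\geq3$. Given $u\in C_c^\infty(I)$, take $V$ for $U=u(y_1)w(\hat y)$ and define
\[
 v(y_1)\coloneqq\int\overline wV\dd\hat y=(\ii t)^{-1}\int\overline\zeta\,\partial_2V\dd\hat y.
\]
Then $\|v'\|\leq\|w\|\|\partial_1V\|$ and $t\|v\|\leq\|\partial_2V\|$. Hence $v\in H_0^1(I)$ and $\|v\|_t\leq1+O(1/R)$. Moreover, \eqref{eq:V} gives $|q_t(u,v)|\geq\delta\|u\|_t-O(1/R)$. Letting $R\to\infty$ proves Step 1.

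\emph{Step 2: the diagonal of the Green function.} Each element of $C_c^\infty(\R)$ is supported in a half-line, so also $\gamma_\R(t)\geq\delta$. For $y\in\R$ there is thus a unique $G_{t,y}\in H^1(\R)$ with $q_t(G_{t,y},v)=v(y)$ for all $v\in H^1(\R)$. The function $g_t(y)\coloneqq G_{t,y}(y)$ is real and continuous. Suppose $g_t(y)=0$. Then the restriction of $G_{t,y}$ to either half-line $I$ with endpoint $y$ lies in $H_0^1(I)$ and is $q_t$-orthogonal to $H_0^1(I)$. Step 1 gives $G_{t,y}=0$, which is absurd. So each $g_t$ has constant sign.

Let $y$ be a Lebesgue point of $\alpha$ with $\alpha(y)\neq0$. The function $E_t(x)\coloneqq tG_{t,y}(y+x/t)$ satisfies
\[
 \int_\R\alpha(y+x/t)(E_t'v'+E_tv)\dd x=v(0)\qquad(v\in H^1(\R)),
\]
and $\|E_t\|_{H^1}\leq1/\delta$. As $t\to\infty$, the coefficients tend to $\alpha(y)$ boundedly and locally in measure. Hence $E_t\rightharpoonup\e^{-|x|}/(2\alpha(y))$ in $H^1(\R)$, and $tg_t(y)\to1/(2\alpha(y))$. Since $\alpha$ has Lebesgue points with values of both signs, $g_t$ changes sign for large $t$. This contradiction proves the convergence of the spectra.

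The last assertion follows from the uniform boundedness principle and the classical result \eqref{eq:MT}.
\end{proof}

\section{Holomorphic $G$-convergence on arbitrary domains}\label{sec:hol}

We recall the definition from \cite{W}. Let $\omega\subseteq\C$ be open with $0\in\overline\omega$, and assume that the resolvents $(a_n-\cdot)^{-1}$ exist on $\omega$ and are locally bounded, uniformly in $n$. Let $\mathcal G$ be the set of $\phi\in g_0(\Omega)$ for which $(a_n-\cdot)^{-1}\phi$ converges weakly, locally uniformly on $\omega$, to a function $f_\phi$ that extends holomorphically to a neighbourhood of $0$. The sequence \textbf{holomorphically $G$-converges} if $\mathcal G$ is dense for some such $\omega$. Its limit is the relation $\{(f_\phi(0),\phi);\ \phi\in\mathcal G\}$.

\begin{proof}[Proof of Theorem \ref{thm:hol}]
We follow \cite[Section 12]{W}, with the spectral theorem in place of sine series. Put $P\coloneqq\iota_0^*\diag(1,0,\ldots,0)\iota_0$ and
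\[
 b(\lambda)\coloneqq\mm((\alpha-\lambda)^{-1}),\qquad B(\lambda)\coloneqq P+b(\lambda)(m_+-\lambda)(1-P).
\]
Both are holomorphic off the essential range of $\alpha$, in particular near $0$. For $\lambda<-\|\alpha\|_\infty$, the classical result \eqref{eq:MT} shows that $(a_n-\lambda)^{-1}$ has a weak operator limit $F(\lambda)$ with $B(\lambda)F(\lambda)=b(\lambda)$. By Vitali's theorem and the identity theorem, the convergence holds locally uniformly on $\C\setminus[-\|\alpha\|_\infty,\|\alpha\|_\infty]$, and the equation persists there. The non-real points of any admissible $\omega$ accumulate at $0$. Therefore
\begin{equation}\label{eq:B}
 B(0)f_\phi(0)=m_-\phi\qquad(\phi\in\mathcal G).
\end{equation}

The kernel of the self-adjoint operator $B(0)$ consists of the gradients of solutions of \eqref{eq:wave}. If $m_+m_-\geq0$, testing \eqref{eq:wave} with $u$ gives $\partial_1u=0$, so $u=0$. Thus, if the kernel is non-trivial, then $m_-\neq0$. In this case \eqref{eq:B} shows that $\mathcal G\subseteq\ran B(0)$ is not dense.

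If the kernel is trivial, the spectral subspaces of $B(0)$ for the sets $\R\setminus(-\epsilon,\epsilon)$, $\epsilon>0$, have dense union. Each of them reduces all $B(\lambda)$, and on it $B(\lambda)$ is invertible for $\lambda$ near $0$. For $\omega=\C\setminus\R$ they are therefore contained in $\mathcal G$, with $f_\phi(\lambda)=b(\lambda)B(\lambda)^{-1}\phi$ near $0$. Together with \eqref{eq:B}, this also identifies the closure of the limit.
\end{proof}

\begin{remark}\label{rem:corr}
(a) For $m_+=0\neq m_-$, the limit is the local coefficient $\diag(1/m_-,0,\ldots,0)$, whereas \cite[Theorem 2.10(b)]{W} states a non-local one, leading to an equation of fourth order. The multiplier $f(\lambda)$ computed in the proof of \cite[Theorem 12.4]{W} equals $m_-|k|^2/k_1^2$ at $\lambda=0$, which agrees with Theorem \ref{thm:hol}.

(b) For $m_+m_-<0$, \cite[Theorem 2.10(c)]{W} needs uniqueness for \eqref{eq:wave} as an additional hypothesis. For two equal layers with values $(1,-4)$ we have $m_+m_-=-9/16$, and $\sin(3\pi x_1)\sin(4\pi x_2)$ solves \eqref{eq:wave} on the unit square.
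\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Results in Section \ref{sec:SL}}

The first proof adapts the IMS localisation technique for Schr\"odinger operators to indefinite forms.

\begin{proof}[Proof of Lemma \ref{lem:high}]
For $0\leq j\leq n$ let $\eta_j(y)\coloneqq\cos(\pi(y-j)/2)$ on $(j-1,j+1)$ and $\eta_j\coloneqq0$ elsewhere. On $(0,n)$ we have $\sum_j\eta_j^2=1$ and $\sum_j(\eta_j')^2=\pi^2/4$ almost everywhere. As $l\geq2$, there is an integer translate $J_j$ of $(0,l)$ with
\[
 J_j\cap(j-1,j+1)=(0,n)\cap(j-1,j+1).
\]
Multiplication by $\eta_j$ then maps $H_0^1(0,n)$ into $H_0^1(J_j)$, and $H_0^1(J_j)$ into $H_0^1(0,n)$.

Let $u\in H_0^1(0,n)$ with $\|u\|_t=1$, and put
\[
 S^2\coloneqq\sum_j\|\eta_ju\|_t^2=1+\pi^2\|u\|^2/4\geq1,\qquad\epsilon\coloneqq\pi/(2t).
\]
By periodicity there are $v_j\in H_0^1(J_j)$ with $\|v_j\|_t=\|\eta_ju\|_t$ and $q_t(\eta_ju,v_j)\geq\gamma_l(t)\|\eta_ju\|_t^2$. For $v\coloneqq\sum_j\eta_jv_j$, the Cauchy--Schwarz inequality and \eqref{eq:comm} give
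\[
 \|v\|_t\leq(1+\epsilon)S,\qquad|q_t(u,v)|\geq\gamma_l(t)S^2-\epsilon\|\alpha\|_\infty S.
\]
So the norm $\rho$ of the functional $q_t(u,\cdot)$ satisfies $(1+\epsilon)\rho\geq\gamma_l(t)-\epsilon\|\alpha\|_\infty$. Since $\rho\leq\|\alpha\|_\infty$, we obtain $\rho\geq\gamma_l(t)-2\epsilon\|\alpha\|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:low}]
All constants are uniform for $\mu_1/n\leq t\leq T$. Write $D(t)=2\cosh\kappa$ with $\kappa>0$. By \eqref{eq:stable} and \eqref{eq:taylor},
\[
 ct\leq\kappa\leq Ct,\qquad|s(t)|\geq c.
\]
For $z=0$ and in the variables $(tu,p)$, the coefficient matrix of \eqref{eq:ode} is $O(t)$. The monodromy matrix $\widetilde M$ in these variables thus satisfies $\|\widetilde M-\cosh\kappa\|\leq Ct$. From
\[
 \widetilde M^j=\cosh(j\kappa)+\frac{\sinh(j\kappa)}{\sinh\kappa}(\widetilde M-\cosh\kappa)\qquad(j\in\Z)
\]
we infer $\|\widetilde M^j\|\leq C\e^{|j|\kappa}$. Hence the solutions \eqref{eq:phipsi} satisfy, almost everywhere on $(0,n)$,
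\[
 |\phi'(x)|+t|\phi(x)|\leq C\e^{\kappa x},\qquad|\psi'(x)|+t|\psi(x)|\leq C\e^{\kappa(n-x)}.
\]
Since $n\kappa\geq c\mu_1$, we also have
\[
 |W|=|s(t)|\frac{\sinh(n\kappa)}{\sinh\kappa}\geq\frac{c\,\e^{n\kappa}}t.
\]

Given $w\in H_0^1(0,n)$, define
\[
 u(x)\coloneqq\frac{\psi(x)}W\int_0^x(\phi'w'+t^2\phi w)+\frac{\phi(x)}W\int_x^n(\psi'w'+t^2\psi w).
\]
Then $u\in H_0^1(0,n)$. The function $u'-\alpha^{-1}w'$ is given by the same formula with $\psi'(x)$ and $\phi'(x)$ in front of the integrals. Multiplying by $\alpha$ and differentiating once more gives $(\alpha u'-w')'=t^2(\alpha u-w)$. So the operator representing $q_t$ maps $u$ to $w$. The bounds above yield
\[
 |u'-\alpha^{-1}w'|(x)+t|u(x)|\leq Ct\int_0^n\e^{-\kappa|x-y|}\bigl(|w'(y)|+t|w(y)|\bigr)\dd y.
\]
By Young's inequality and $t/\kappa\leq C$, we get $\|u\|_t\leq C\|w\|_t$. The representing operator is thus self-adjoint and onto, with an inverse of norm at most $C$.
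\end{proof}

\subsection{Results in Section \ref{sec:L2}}

We use three classical theorems.
\begin{itemize}
\item \emph{Margulis} \cite{Mar}. Let $Q$ be a real, non-degenerate, indefinite quadratic form in $N\geq3$ variables with $\inf_{\Z^N\setminus\{0\}}|Q|>0$. Then $Q$ is a multiple of a form with integer coefficients.
\item \emph{Mahler} \cite[Chapter V]{Cas}. A set of lattices of covolume $1$ in $\R^N$ is relatively compact if the lengths of their non-zero vectors have a common positive lower bound.
\item \emph{Sierpi\'nski} \cite[Theorem 6.1.27]{Eng}. If a compact connected metric space is a countable union of pairwise disjoint closed sets, then at most one of them is non-empty.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:rat}]
Put $N\coloneqq d+1\geq3$. If the assertion fails, there is $\epsilon>0$ such that
\begin{equation}\label{eq:far}
 |n(j-n\theta(k/n))|\geq\epsilon\quad\text{for all }(n,k,j)\in\Z^N\text{ with $|n|$ large and }k/n\in U.
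\end{equation}
For $x\in U$ put $Z_x(n,k,j)\coloneqq j-n\theta(x)-\theta'(x)(k-nx)$. For $(n,k,j)\neq0$ this is an analytic function of $x$ that does not vanish identically, since its gradient is $-\theta''(x)(k-nx)$. By assumption, the same is true of $F(1,x,\theta(x))$ for every non-zero quadratic form $F$ with integer coefficients. Fix $x\in U$ outside the zero sets of these countably many functions. We shall construct such an $F$ with $F(1,x,\theta(x))=0$, a contradiction.

For $T\geq1$ define the linear map $g_T$ of determinant $1$ and the lattice $\Lambda_T$ by
\[
 g_T(n,k,j)\coloneqq\bigl(n/T,\ k-nx,\ TZ_x(n,k,j)\bigr),\qquad\Lambda_T\coloneqq g_T\Z^N.
\]
The form $Q(X,Y,Z)\coloneqq XZ-\frac12\theta''(x)[Y,Y]$ is non-degenerate and indefinite.

\emph{Step 1: if $T_i\to\infty$, $0\neq v_i\in\Lambda_{T_i}$ and $v_i\to v$, then $|Q(v)|\geq\epsilon$.} Write $v_i=g_{T_i}(n_i,k_i,j_i)$. If $(n_i)_i$ had a bounded subsequence, then $(n_i,k_i,j_i)_i$ would have a constant one. By the choice of $x$, the last coordinate of $v_i$ would be unbounded along it. So $|n_i|\to\infty$. As $k_i-n_ix$ is bounded, Taylor's formula gives
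\[
 n_i\bigl(j_i-n_i\theta(k_i/n_i)\bigr)=Q(v_i)+O(1/|n_i|),
\]
and \eqref{eq:far} proves the claim.

\emph{Step 2: the limit lattices.} Step 1 excludes $v=0$. By Mahler's theorem, $\{\Lambda_T;\ T\geq1\}$ is therefore relatively compact. As $T\mapsto\Lambda_T$ is continuous, the set $\mathcal K$ of its accumulation points for $T\to\infty$ is non-empty, compact and connected.

Let $\Lambda=h\Z^N\in\mathcal K$ with $\det h=1$. By Step 1, $|Q|\geq\epsilon$ on $\Lambda\setminus\{0\}$. By Margulis' theorem, $Q(\Lambda)$ generates a group $\rho(\Lambda)\Z$ with $\rho(\Lambda)>0$. The form $\rho(\Lambda)^{-1}Q\circ h$ has integer coefficients and determinant $\rho(\Lambda)^{-N}\det Q$. So $\rho$ takes only countably many values on $\mathcal K$. Its level sets are closed, because a convergent sequence of forms with integer coefficients is eventually constant. By Sierpi\'nski's theorem, $\rho$ is constant on $\mathcal K$.

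\emph{Step 3: a rational quadric.} For each $T$ choose a form $F_T$ with integer coefficients that minimises $\|\rho F_T\circ g_T^{-1}-Q\|$. We claim that
\begin{equation}\label{eq:FT}
 \rho F_T\circ g_T^{-1}\to Q\qquad(T\to\infty).
\end{equation}
Any sequence $T_i\to\infty$ has a subsequence along which $g_{T_i}=h_i\gamma_i$ with $\gamma_i\in\mathrm{SL}_N(\Z)$, $h_i\to h$ and $h\Z^N\in\mathcal K$. The forms $F_i\coloneqq\rho^{-1}Q\circ h\gamma_i$ have integer coefficients, and $\rho F_i\circ g_{T_i}^{-1}=Q\circ hh_i^{-1}\to Q$. This proves \eqref{eq:FT}.

For $T\leq T'\leq2T$, the map $g_{T'}g_T^{-1}=\diag(T/T',1,\ldots,1,T'/T)$ preserves $Q$ and has norm at most $2$. By \eqref{eq:FT}, the form $(F_{T'}-F_T)\circ g_T^{-1}$ thus tends to $0$ as $T\to\infty$, uniformly in such $T'$. It takes integer values on $\Lambda_T$. By relative compactness, the lattices $\Lambda_T$ have uniformly bounded bases. For large $T$ the form therefore vanishes on such a basis and on the sums of two basis vectors, so it is zero.

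Consequently $F_T=F$ is independent of $T$ for large $T$, and $F\neq0$ by \eqref{eq:FT}. Since $g_T^{-1}(1,0,0)=T\,(1,x,\theta(x))$, we obtain from \eqref{eq:FT} that
\[
 \rho T^2F(1,x,\theta(x))\to Q(1,0,0)=0.
\]
Hence $F(1,x,\theta(x))=0$, contrary to the choice of $x$.
\end{proof}

\section{Conclusion}\label{sec:con}

Whenever a sign-changing laminate on a cylinder $G$-converges, the limit is the classical one. Whether it converges is decided by more than the two means: the discriminant $D$ detects waves travelling through the layers, and the function $s$ detects waves bound to the end faces. Holomorphic $G$-convergence and resolvents at non-real points do not see these waves at transversal frequencies of order $n$.

Two questions are not settled here. First, we have no criterion for $G$-convergence on general Lipschitz domains. Second, the proof of Theorem \ref{thm:L2} works on every cylinder except for the necessity of $D\geq2$. That step uses the explicit eigenvalues of a box and the form of $D$ for step profiles, and we do not know whether its conclusion holds for arbitrary cross-sections and profiles.

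\end{document}
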